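# Exact solution and decay laws for 'sticky' two-species annihilation with species-dependent hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional reaction $A+B\to\emptyset$ with 'sticky' like particles when each species has its own hopping rules. For synchronous dynamics with two arbitrary biases, we derive a closed formula for the concentration at all times. For continuous-time dynamics with four arbitrary positive rates, we prove the leading large-time behavior in every regime. Unequal diffusion constants preserve the known exponent $1/4$ for equal concentrations, but replace the minority exponent $3/2$ by a continuously varying one. A relative drift changes $1/4$ to $1/2$ and makes the minority decay exponential. The decay rate is explicit and is nonanalytic on a critical surface, where the prefactor is $t^{-5/4}$ instead of $t^{-3/2}$.

*Keywords:* diffusion-limited reactions, exact solutions, relative drift, nonuniversal exponents

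## 1. Introduction

Diffusion-limited reactions in one dimension ($1d$) are controlled by density fluctuations, and rate equations predict the wrong decay laws for them [1,2]. Solvable examples show which microscopic details matter. One such example is two-species annihilation in which like particles stick together. Privman, Cadilhe and Glasser [3,4] solved it with anisotropic hopping and found that, at large times, the bias only rescales the diffusion constant. Their solution requires both species to hop in the same way. Here we remove this restriction.

A heuristic argument suggests what to expect. For equal concentrations, a region of length $\ell$ holds an excess of order $\sqrt\ell$ of one species, so the concentration is of order $\ell^{-1/2}$ once the region has been mixed. Diffusion gives $\ell\sim\sqrt t$, while a relative drift gives $\ell\sim t$.

For unequal concentrations, a surviving minority particle is caged between two majority particles. A relative drift pushes it against one wall. It can survive either because the cage closes unusually slowly or because the cage was unusually wide at the start. These mechanisms compete, so a transition is possible. The derivations below do not rely on this heuristic.

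## 2. Some earlier results for two-species reactions

In the standard $AB$ model, like particles do not react. The $1d$ concentration decays as $t^{-1/4}$ for equal densities, and a minority species decays as a stretched exponential [2]. With hard-core exclusion, simulations and scaling arguments gave the exponent $1/3$ for a common drift and $1/2$ for unequal drifts [5,6]. The value $1/2$ is exact for noiseless ballistic annihilation [7], which is solved by a running extremum of a height function [8].

Krapivsky [9] introduced the sticky model and found the exponents $1/4$ and $3/2$ for isotropic hopping. References [3,4] extended this to a common bias. These solutions use the independence of a cluster's motion from its composition, which allows the species to be assigned after the clusters have formed. That property fails when the species hop differently, and we know of no earlier exact or rigorous decay law for this case. Unequal rates are allowed in [10], but there unlike clusters destroy each other completely.

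We borrow several known ideas. The biased voter model is dual to branching-coalescing walks [11,12]. Such walks have Bernoulli distributions bounded by random-walking fronts [12,13]. The exponent $\theta$ below is that of three dissimilar vicious walkers [14], and it appears in cage arguments for heterogeneous annihilation [15].

## 3. 'Sticky' model with species-dependent hopping

A cluster of $k$ particles has charge $+k$ for species $A$ and $-k$ for species $B$. Charges add when clusters meet. The initial charges are independent and equal $+1,-1,0$ with probabilities $a,b,1-a-b$, where $a\ge b>0$.

Let $C_A(t),C_B(t)$ be the mean numbers of particles per site. Then $C_A-C_B=a-b$, and $C_B$ is nonincreasing. We consider two dynamics.

* **Model S (synchronous).** At each step every cluster moves by $\pm\frac12$. It moves right with probability $p_A$ or $p_B$, both in $(0,1)$, according to its species. The case $p_A=p_B$ is the model of [3,4].
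* **Model C (continuous time).** Clusters hop to the right and left neighboring sites at positive rates $r_A,l_A$ or $r_B,l_B$. Each species has drift $v=r-l$ and diffusion constant $D=(r+l)/2$.

Let $Z_t$ be the displacement of a free $B$ cluster minus that of an independent free $A$ cluster. It steps up and down with probabilities, or rates,

$$\text{S:}\quad \beta=p_B(1-p_A),\ \ \alpha=p_A(1-p_B);\qquad\quad \text{C:}\quad \beta=r_B+l_A,\ \ \alpha=r_A+l_B .$$

By reflecting space we may assume $\beta\ge\alpha$. Put $u=\beta-\alpha$, the relative drift, and $z=\alpha/\beta$. Let $S_j$ be the sum of $j$ initial charges, and let $\phi(j)=E\max(-S_j,0)$.

**Theorem 1.** *In model S put $n=t+1$. In model C assume $r_Al_A=r_Bl_B$ and put $n=t>0$. Then*

$$C_B(t)=\frac1{\beta n}\sum_{j\ge1}(1+z+\dots+z^{j-1})\,P(Z_n=j)\,\phi(j). \tag{1}$$

*For $u>0$ this can be written*

$$C_B(t)=\frac{E\big[\operatorname{sgn}(Z_n)\,\phi(|Z_n|)\big]}{un}. \tag{2}$$

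The next result needs no solvability condition. Below, $K$ denotes a positive finite amplitude, and $c$ denotes positive constants that may change from line to line.

**Theorem 2.** *In model C, for arbitrary positive rates, the following hold as $t\to\infty$.*

*(i) If $u=0$ and $a=b$, then $C_B(t)\sim K\sqrt a\;t^{-1/4}$, where $K$ depends only on $D_A,D_B$.*

*(ii) If $u=0$ and $a>b$, then*

$$C_B(t)\sim Kt^{-\theta},\qquad \theta=\frac{\pi}{2\arccos\big(D_B/(D_A+D_B)\big)} .$$

*(iii) If $u>0$ and $a=b$, then $C_B(t)\sim\sqrt{a/(\pi ut)}$.*

*(iv) If $u>0$, $a>b$ and $a+b<1$, put*

$$\varrho=1-(\sqrt a-\sqrt b)^2,\qquad \omega=\max(\varrho,\sqrt z),\qquad \lambda=(1-\omega)(\beta-\alpha/\omega).$$

*Then*

$$C_B(t)\sim K e^{-\lambda t}\times\begin{cases}t^{-3/2},&\varrho\ne\sqrt z,\\ t^{-5/4},&\varrho=\sqrt z.\end{cases}$$

*Statements (iii) and (iv) also hold in model S, with $(1-\lambda)^t$ in place of $e^{-\lambda t}$.*

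The exponent $\theta$ takes every value in $(1,\infty)$ and equals $3/2$ only when $D_A=D_B$. For $\varrho\le\sqrt z$, the rate $\lambda=(\sqrt\beta-\sqrt\alpha)^2$ is independent of the initial concentrations. Beyond that point it depends on them. The condition $a+b<1$ avoids a parity complication.

## 4. Exactly solvable cases

Place the clusters on the bonds of a lattice of heights $h_t$, so that each charge is the height on its right minus the height on its left. Initially $h_0(0)=0$, and $h_0$ is a two-sided walk with the steps of $S$.

### 4.1. Duality

In model S, put $p=p_A$ and $q=1-p_B$. Then $p+q+u=1$, $\alpha=pq$ and $\beta=(1-p)(1-q)$. The dynamics is equivalent to making, independently at each point, the update

$$h_{t+1}(x)=\begin{cases}h_t(x-\frac12)&\text{with probability }p,\\ h_t(x+\frac12)&\text{with probability }q,\\ \max\{h_t(x-\frac12),h_t(x+\frac12)\}&\text{with probability }u.\end{cases}$$

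Indeed, a cluster at $x$ moves right when the left height is selected. This has probability $p=p_A$ for an $A$ cluster and $p+u=p_B$ for a $B$ cluster.

Tracing the updates backward gives

$$\max_{x\in I}h_t(x)=\max_{y\in\xi_t}h_0(y),\qquad \xi_0=I .$$

Each point of $\xi$ sends an offspring to the left, to the right, or to both sides, with probabilities $p,q,u$. Coinciding offspring merge.

Call a random set a *block of width $w$* if, up to translation, it contains $0$ and $w$, and contains each of $1,\dots,w-1$ independently with probability $1-z$.

**Lemma 1.** *Given the motion of its end points, a block evolves into a block. A positive width $W$ increases by one with probability $\beta$ and decreases by one with probability $\alpha$. Width zero becomes one with probability $u$.*

*Proof.* For an interior site, let $L,R$ indicate whether it sends a left or a right offspring, averaging over its occupation. Since $1-z=u/\beta$,

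$$P(L=1)=\frac u{1-p},\qquad P(R=1)=\frac u{1-q},\qquad P(L=R=1)=\frac{u^2}\beta .$$

Thus $L$ and $R$ are independent, and $P(L=0)P(R=0)=z$.

The left end point moves outward with probability $1-q$. In that case it also sends a right offspring with probability $u/(1-q)$, exactly as an interior site does. Otherwise its right offspring is the new end point. The right end behaves symmetrically.

Each new interior site is therefore fed by its own independent pair $R,L$, and is empty with probability $z$. Both ends move outward with probability $\beta$, and both move inward with probability $\alpha$. The case of width zero is immediate. ∎

### 4.2. Proof of Theorem 1

For neighboring heights, labeled $0$ and $1$,

$$C_B(t)=E\big[\max\{h_t(0),h_t(1)\}-h_t(1)\big].$$

The dual sets started from $\{0,1\}$ and from $\{1\}$ have the same rightmost point. Subtracting the initial height at that point from both terms gives

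$$C_B(t)=E_1M(W_t)-E_0M(W_t),\qquad M(w)=E\max_{j\in\text{block}}(-S_j), \tag{3}$$

where the block has end points $0$ and $w$.

The Kac–Spitzer identity [16] states that partial sums $T_k$ of exchangeable integrable variables satisfy

$$E\max_{0\le k\le N}T_k=\sum_{k=1}^N\frac{E\max(T_k,0)}k .$$

It applies here because, given their number, the gaps of a block are exchangeable.

If $j\ge1$ belongs to the block, its rank among the positive points is $1+\mathrm{Bin}(j-1,1-z)$. The reciprocal of this rank has mean $(1+\dots+z^{j-1})/j$. Hence

$$M(w)=F(w)+(1-z)\sum_{j<w}F(j),\qquad F(j)=(1+\dots+z^{j-1})\frac{\phi(j)}j,\quad F(0)=0 .$$

Let $M_t(w)=E_wM(W_t)$. Let $F_t(w)$ be the expectation of $F$ at time $t$ for the walk $w+Z$ absorbed at zero. We claim that

$$d_t(w):=M_t(w+1)-M_t(w)=F_t(w+1)-zF_t(w),\qquad w\ge0. \tag{4}$$

This holds at $t=0$. For $w\ge1$ it propagates because $M_t$ and $F_t$ obey the same constant-coefficient recursion. For $w=0$, Lemma 1 and $\beta z=\alpha$ give

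$$d_{t+1}(0)=(1-\beta)d_t(0)+\beta d_t(1)=(1-\alpha-\beta)F_t(1)+\beta F_t(2)=F_{t+1}(1).$$

This proves (4). By (3),

$$C_B(t)=F_t(1)=\sum_{j\ge1}\Pi_t(j)F(j), \tag{5}$$

where $\Pi_t(j)$ is the probability that the absorbed walk goes from $1$ to $j$.

The argument also allows time-dependent $p_A,p_B$, provided $z$ stays fixed. Alternate a step with $p/(1-p)=r\delta$ and a step with $(1-p)/p=l\delta$, using each species' own rates. The two values of $z$ are $r_A/r_B$ and $l_B/l_A$. They agree when $r_Al_A=r_Bl_B$.

As $\delta\to0$, a sequence of $\lfloor t/\delta\rfloor$ such pairs of steps converges to model C at time $t$. Expectations converge too, since a cluster is no larger than its domain of dependence, whose size has uniformly exponential tails. Thus (5) holds in this case as well.

In both models, the reflection principle gives

$$\Pi_t(j)=P(Z_t=j-1)-zP(Z_t=j+1)=\frac{j}{\beta n}P(Z_n=j).$$

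The last equality follows by writing $E[Z_n;Z_n=j]$ as a sum over the jumps. This proves (1). Equation (2) follows from $P(Z_n=-j)=z^jP(Z_n=j)$. ∎

As a check, (1) gives $C_B(1)=b-(\alpha+\beta)ab$ in model S. This agrees with a direct count of first-step collisions.

### 4.3. Large times and crossover in model S

For $a=b$ we have $\phi(j)\sim\sqrt{aj/\pi}$. Equation (2) and the law of large numbers then give (iii).

Now let $p_A,p_B\to p\in(0,1)$ as $t\to\infty$, with $u\sqrt t/s\to\mu>0$ and $s^2=2p(1-p)$. The central limit theorem in (2) gives the crossover

$$C_B(t)\sim\sqrt{\frac a\pi}\,\frac{\Phi(\mu)}{(s^2t)^{1/4}},\qquad \Phi(\mu)=\frac1\mu E\Big[\operatorname{sgn}(\mu+\mathcal N)\,|\mu+\mathcal N|^{1/2}\Big], \tag{6}$$

where $\mathcal N$ is standard normal. The value $\Phi(0+)=2^{3/4}\Gamma(5/4)/\sqrt\pi$ reproduces Eq. (5.22) of [3]. At large $\mu$, $\Phi(\mu)\sim\mu^{-1/2}$ reproduces (iii).

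For $a>b$, let $P^*$ be the law of the symmetric walk with steps $\pm1$ of probability $\sqrt{ab}/\varrho$ each, and step $0$ otherwise. Then

$$P(S_j=-k)=\varrho^j(b/a)^{k/2}P^*(S_j=-k).$$

The local limit theorem yields $\phi(j)\sim cj^{-1/2}\varrho^j$.

Tilting the steps of $Z$ by $\omega^{\pm1}$ defines a law $P^\omega$ and turns (1) into

$$C_B(t)=\frac{(1-\lambda)^n}{un}\sum_{j\ge1}(1-z^j)\,\phi(j)\,\omega^{-j}P^\omega(Z_n=j).$$

There are three cases.

* If $\varrho<\sqrt z$, the tilted walk is centered and the weights are summable. The sum is asymptotic to $cn^{-1/2}$.
* If $\varrho=\sqrt z$, the walk is centered and the weights behave as $j^{-1/2}$. The sum is asymptotic to $cn^{-1/4}$.
* If $\varrho>\sqrt z$, the weights again behave as $j^{-1/2}$, but the walk has positive drift. The sum is asymptotic to $cn^{-1/2}$.

This proves (iv) for model S.

## 5. Continuous-time dynamics with equal drifts

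### 5.1. Levels and kinks

The construction in this subsection applies to all rates. Attach four Poisson clocks, of rates $r_A,l_A,r_B,l_B$, to each bond $(x,x+1)$. They perform, respectively,

$$h(x+1)\to\min,\qquad h(x)\to\max,\qquad h(x+1)\to\max,\qquad h(x)\to\min,$$

where the minimum and maximum are of the two heights on the bond. These maps generate model C and preserve order.

Each *level* $\eta^m=\mathbf 1\{h\ge m\}$ evolves on its own by the same maps. Call a bond $01$ an $A$-kink and a bond $10$ a $B$-kink. A cluster of $k$ particles is a kink in exactly $k$ levels.

Within a level the two kinds of kink alternate. They follow independent walks with their own species' rates and annihilate on meeting. We regard each walk as defined for all times, even after its kink has died.

If a level has finitely many ones, arranged in $i$ intervals, then

$$\text{the number of ones increases at rate }\beta i\text{ and decreases at rate }\alpha i. \tag{7}$$

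For the rest of this section, $v_A=v_B=v$, so $\alpha=\beta$.

### 5.2. Equal concentrations: proof of (i)

Let $t\ge1$. For an initial zero-one configuration $\eta$, let $N_t(\eta)$ count its kinks at time $t$ in $[vt,vt+\sqrt t]$. All configurations use the same clocks.

*Locality.* Suppose two configurations agree on an interval. Let the bond just outside each end move as a kink placed there would move, with its species determined by the common value at the end site. The four maps show that agreement persists between these two moving bonds until they meet.

After subtracting $vs$, each bond's position at time $s$ is a martingale with unit jumps at bounded rate. Therefore initial agreement on $[-L\sqrt t,L\sqrt t]$, with $L\ge4$, implies

$$P\big(N_t(\eta)\ne N_t(\eta')\big)\le c_kL^{-k}\qquad\text{for every }k. \tag{8}$$

*Moments.* Let $\eta^{[L]}$ equal $\eta$ on that interval and zero elsewhere. By (7), its number of ones is a martingale with predictable quadratic variation $\beta\int_0^tk_s\,ds$, where $k_s$ is the total number of kinks. Since $k_s$ is nonincreasing, this is at least $\beta tk_t$.

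By monotonicity, the martingale is bounded by the length of a single evolving interval. Its supremum up to time $t$ thus has $L^8$ norm at most $cL\sqrt t$. The Burkholder–Davis–Gundy inequalities give $\|k_t\|_4\le cL^2$.

Hölder's inequality and (8), with $k=12$, now give $\|N_t(\eta^{[2L]})-N_t(\eta^{[L]})\|_2\le c/L$. Summing over successive doublings, we obtain, uniformly in $\eta$ and $t$,

$$\|N_t(\eta)\|_2\le c,\qquad \|N_t(\eta)-N_t(\eta^{[L]})\|_2\le c/L. \tag{9}$$

*Stability.* Let $\eta\le\eta'$ have finitely many ones and differ at $k$ sites. The number of discrepancies is a martingale with jumps $\pm1$, so it is a time-changed symmetric walk.

While this number is positive, it jumps at rate at least $\min(r_A,r_B)$. Indeed, exactly one configuration has a kink just left of the leftmost discrepancy, and a right hop of that kink removes the discrepancy. Hence

$$P(\eta_t\ne\eta'_t)\le ck/\sqrt t. \tag{10}$$

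For an unordered pair, compare both configurations with their maximum.

*Scaling limit.* Represent $\eta$ by the subset of $\mathbb R$ formed by the cells $[x,x+1)/\sqrt t$ with $\eta(x)=1$. By (9), (10) and the Cauchy–Schwarz inequality, the functions $EN_t$ are uniformly equicontinuous for local convergence in measure of these sets.

For a bounded finite union of intervals $U$, Donsker's theorem shows that the kinks, viewed in the moving frame, converge to annihilating Brownian motions with alternating diffusion constants $D_A,D_B$. The annihilation map is almost surely continuous, because the limiting paths cross immediately after meeting and have no simultaneous meetings. By (9), $EN_t$ therefore converges to a limit $\Psi(U)$.

Such sets are dense. Thus $\Psi$ extends to a bounded continuous function of all Borel sets, depending only on $D_A,D_B$. Moreover $EN_t\to\Psi(U)$ whenever the initial sets converge to $U$.

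Summing over levels counts all particles in the window, so

$$2\sqrt t\,C_B(t)\sim\sum_mEN_t(\eta^m)=t^{1/4}\int_{\mathbb R}EN_t\big(\eta^{\lceil yt^{1/4}\rceil}\big)\,dy .$$

The profile $t^{-1/4}h_0(x\sqrt t)$ converges to $\sqrt{2a}\,\mathcal B(x)$, with $\mathcal B$ a two-sided Brownian motion. Each level set of $\mathcal B$ has measure zero. The integrand therefore converges to $E\Psi(\{\sqrt{2a}\,\mathcal B>y\})$.

For $|y|\ge4$, Hoeffding's inequality shows that the level is constant on $[-|y|\sqrt t,|y|\sqrt t]$, except with probability $O(e^{-c|y|})$. Comparing it with a constant configuration, (8) and (9) bound the integrand by $cy^{-2}$. Dominated convergence gives (i), with

$$K=2^{-1/2}\int_{\mathbb R}E\Psi(\{\mathcal B>y\})\,dy .$$

Finally, $\Psi([0,\infty))>0$, since this configuration has a single kink. With positive probability $\mathcal B$ stays close to a steep line on a long interval. Then $\{\mathcal B>y\}$ is close to $[0,\infty)$ for all $y\in[0,1]$, so continuity of $\Psi$ gives $K>0$. ∎

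### 5.3. Unequal concentrations: proof of (ii)

Each level now has finitely many kinks. A given bond is initially the leftmost kink of a level with probability $a(1-b/a)=a-b$. This event does not involve the charges to its right. Translation invariance therefore gives

$$C_B(t)=(a-b)\,E\,n_B(t),$$

where $n_B(t)$ counts the $B$-kinks evolved from $\eta_0(j)=\mathbf 1\{j\ge0,\ S_j\ge0\}$. The initial kinks lie in an interval whose length $\Lambda\ge1$ has an exponential tail.

We use Theorem 1 and Example 2 of Denisov and Wachtel [17]. For a centered planar walk with bounded steps and correlation coefficient $\chi\in(-1,1)$, the probability of staying in the open quadrant for $k$ steps from $x$ is asymptotic to a multiple of $k^{-\pi/(2\arccos(-\chi))}$. The multiple is positive if the walk can move from $x$ arbitrarily far along the diagonal without exiting.

The two gaps between three walkers $A,B,A$ form such a walk, with $\chi=-D_B/(D_A+D_B)$. Averaging over the Poisson number of steps, their first meeting time $T$ satisfies

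$$P_x(T>t)\sim V(x)t^{-\theta},\qquad V(x)>0. \tag{11}$$

We also need a bound uniform in the initial gaps. By Donsker's theorem, from gaps at least $k$ the walk reaches gaps at least $2k$ before $T$ with probability bounded below, uniformly in $k\ge1$. Survival is increasing in both gaps. Iterating from $(1,1)$ gives, for some $\gamma$,

$$P_x(T>t)\le c|x|^{\gamma}P_{(1,1)}(T>t)\le c|x|^{\gamma}t^{-\theta}. \tag{12}$$

Let $1\le s\le t$. If $n_B(t)\ge1$, some triple $A,B,A$ of walks has not met by time $t$. If also $n_B(s)\ge2$, at least five kinks were alive at time $s$. Two walks outside the triple have then not met by time $s$. They are independent of the triple and have equal drifts, so this has probability at most $c\Lambda/\sqrt s$.

Summing over the choices of five walks and using $n_B(t)\le\Lambda$, we get

$$E[n_B(t);\,n_B(s)\ge2]\le c\,E[\Lambda^{\gamma+7}]\;t^{-\theta}s^{-1/2}.$$

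On the event $n_B(s)=1$, exactly three kinks remain at time $s$, with gaps $x(s)$. For fixed $s$, (11), (12) and dominated convergence give

$$t^\theta E[n_B(t);\,n_B(s)=1]\to V_s:=E[V(x(s));\,n_B(s)=1]\in(0,\infty).$$

All limit points of $t^\theta En_B(t)$ therefore lie in $[V_s,V_s+cs^{-1/2}]$. Since $s$ is arbitrary, there is a single limit, and it is positive and finite. ∎

## 6. Continuous-time dynamics with a relative drift

### 6.1. Equal concentrations: proof of (iii)

A height changes when a cluster crosses its site. Hence

$$\frac d{dt}Eh_t(0)=v_BC_B-v_AC_A=uC_B(t). \tag{13}$$

Fix $0<\delta<u/2$. Let $m^\pm$ be the maxima of $h_0$ on the intervals

$$J^\pm=[-v_Bt\mp\delta t,\ -v_At\pm\delta t].$$

The level $m^++1$ vanishes on $J^+$. By monotonicity it remains zero between a $B$-walk and an $A$-walk started at the ends of $J^+$, as long as they have not met. Except with exponentially small probability, they do not meet and they enclose the origin at time $t$. Then $h_t(0)\le m^+$.

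Put $k=\lceil t^{1/4}\rceil$. The level $m^--k$ contains an interval of $k$ ones starting at a point where $m^-$ is attained. By (7), this interval alone dies out with probability $z^k$. Its ends have drifts $v_A$ and $v_B$, so it covers the origin at time $t$, apart from this event and an exponentially unlikely one. Then $h_t(0)\ge m^--k$.

The exceptional events are negligible in expectation, since $h_t(0)$ and $m^\pm$ have second moments $O(t^2)$. Also $Em^\pm\sim2\sqrt{a(u\pm2\delta)t/\pi}$. Letting $\delta\to0$ in (13) gives

$$u\int_0^tC_B(s)\,ds\sim2\sqrt{aut/\pi}.$$

Since $C_B$ is monotone, this relation may be differentiated, which proves (iii). ∎

### 6.2. Unequal concentrations: proof of (iv)

*Decomposition.* By translation invariance, $C_B(t)$ is the probability that a given bond initially carries a $B$-kink $X$ that is alive at time $t$. The next living kink to its right is then an $A$-kink $Y$. We sum over their initial distance $g\ge1$.

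The initial charges of $X$ and $Y$ have probability $ab$. The charges between them must form a bridge, $S_{g-1}=0$. The other kinks of the level form independent left, inner and right groups. The outer groups are finite, and their laws, seen from $X$ and $Y$, do not depend on $g$. The inner group has $O=\#\{i<g:S_i>0\}$ ones.

Let each group evolve in isolation, and let $T$ now be the meeting time of the walks $X,Y$. Let $\mathcal C_t$ be the event that no living kink of any group meets $X$ or $Y$ by time $t$, and that the inner group is extinct at time $t$. Then $X$ and $Y$ are living neighbors at time $t$ exactly when $T>t$ and $\mathcal C_t$ occurs.

By (7), the inner group eventually dies out with probability $z^O$. Therefore

$$C_B(t)=ab\sum_{g\ge1}w_g\,P_g(T>t)\,\psi(g,t),\qquad w_g=E[z^O;\,S_{g-1}=0]. \tag{14}$$

Here $\psi(g,t)$ is the probability of $\mathcal C_t$ given $T>t$, the bridge condition and eventual inner extinction. Under this conditioning, the pair $(X,Y)$ and the three groups remain independent.

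*The initial weight.* A bridge of length $j$ has probability $\varrho^j$ times its $P^*$-probability. Split it into excursions from zero, counting a zero step as an excursion. Give an excursion $e$ the weight $f(e)=P^*(e)z^{O(e)}$.

The total weight $\bar f$ is less than one, because positive excursions are penalized. By the ballot and local limit theorems, the excursions of length $j$ have total weight $f_j\sim cj^{-3/2}$. All but an exponentially small part of it comes from negative excursions.

For such a sequence, the defective renewal theorem [18] states that $\sum_kf^{*k}_j\sim f_j/(1-\bar f)^2$. Thus

$$w_g\sim c\,g^{-3/2}\varrho^g. \tag{15}$$

Fix two finite strings of excursions $\mathbf e,\mathbf e'$. The conditioned bridge consists of $\mathbf e$, one negative excursion, and $\mathbf e'$ with probability tending to $(1-\bar f)^2f(\mathbf e)f(\mathbf e')$ as $g\to\infty$. These limits sum to one. The inner ones therefore form two tight groups, near $X$ and near $Y$, with a limiting joint law.

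*The pair.* Define $P^\omega$ by changing the rates of $X$ and $Y$ to $r_B\omega,\ l_B/\omega$ and $r_A/\omega,\ l_A\omega$. The new drifts satisfy

$$v_A<v_A'\le v_B'<v_B,\qquad \nu:=v_B'-v_A'=\beta\omega-\alpha/\omega, \tag{16}$$

and $\nu=0$ exactly when $\omega=\sqrt z$. With $G=Y-X$, the change of measure gives

$$P_g(T>t)=e^{-\lambda t}\omega^{-g}H(g,t),\qquad H(g,t)=E_g^\omega[\omega^{G_t};\,T>t].$$

By reflection,

$$H(g,t)=\sum_{y\ge1}\omega^y\Big[P_g^\omega(G_t=y)-(z/\omega^2)^yP_g^\omega(G_t=-y)\Big].$$

Put $\sigma^2=\beta\omega+\alpha/\omega$. When $\nu=0$, the free kernel of $G$ obeys $p_t(j-1)-p_t(j+1)=2jp_t(j)/(\sigma^2t)$. This identity and the local limit theorem give

$$\begin{aligned}\nu=0:&\quad H\le cgt^{-3/2},&\quad H&\sim cgt^{-3/2}e^{-g^2/2\sigma^2t};\\ \nu>0:&\quad H\le ct^{-1/2},&\quad H&\sim ct^{-1/2}e^{-(g-\nu t)^2/2\sigma^2t}.\end{aligned}\tag{17}$$

The upper bounds hold for all $g$ and $t\ge1$. The asymptotics are uniform for $|g-\nu t|\le L\sqrt t$, for each fixed $L$.

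Equations (15) and (17) determine the sum $\sum_gw_g\omega^{-g}H(g,t)$:

| Case | Dominant range | The sum is asymptotic to |
|---|---|---|
| $\varrho<\sqrt z$ | $g\le L$ | $ct^{-3/2}$ |
| $\varrho=\sqrt z$ | $\sqrt t/L\le g\le L\sqrt t$ | $ct^{-5/4}$ |
| $\varrho>\sqrt z$ | $\nu t-L\sqrt t\le g\le\nu t+L\sqrt t$ | $ct^{-3/2}$ |

The terms outside each range contribute a fraction that vanishes as $L\to\infty$. In the first case this is dominated convergence. In the second, use (17) for small $g$. For large $g$, use the symmetry of the kernel, which gives $\sum_gH(g,t)=\sum_y\omega^yP_y^\omega(T>t)\le ct^{-1/2}$. In the third case, drop the condition $T>t$ and use the Chernoff bound for $G_t-g$.

*The remaining factor.* It suffices to show that $\psi(g,t)$ has a positive limit for each fixed $g$ in the first case, and a single positive limit throughout the dominant range in each other case.

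Up to time $s$, the conditioned pair has density

$$\Delta_s=\mathbf 1\{T>s\}\,\frac{H(G_s,t-s)}{H(g,t)}$$

relative to $P^\omega$. For fixed $s$, (17) shows that $\Delta_s$ tends to $\mathbf 1\{T>s\}G_s/g$ in the first case and to $1$ in the others. These limits have mean one, so the law of the displacements up to time $s$ converges in total variation.

For $s\le t/2$, (17) bounds $\Delta_s$ by $cG_s$, $cG_s/\sqrt t$ and $c$ in the three cases. For $s>t/2$, we have $\Delta_s\le1/H(g,t)\le ct^{3/2}$. Hence

$$\|\Delta_s\|_{L^2(P^\omega)}\le c(1+s)^{3/2}\qquad\text{for all }s\le t .$$

Under $P^\omega$, a deviation of size $\delta s$ from the drifts (16) during $[s-1,s]$ has exponentially small probability in $s$. Apply the Cauchy–Schwarz inequality and sum over unit time intervals. With conditional probability $1-O(e^{-cs})$, the displacements of $X$ and $Y$ then stay within $\delta s'$ of $v_B's'$ and $v_A's'$ for all $s'\in[s,t]$.

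The rightmost living kink of the left group is always an $A$-kink, following one of finitely many walks of drift $v_A<v_B'$. The leftmost living kink of the right group is always a $B$-kink, of drift $v_B>v_A'$. Choosing $\delta$ small, an outer collision after time $s$ has probability tending to zero as $s\to\infty$, uniformly in $t$.

The conditioned extinction time of the inner group is also tight. Indeed, $O$ is tight, and by (7) the number of ones is a fixed random walk run at speed at least one until it reaches zero.

We may therefore replace $\mathcal C_t$ by $\mathcal C_s$, with an error that vanishes as $s\to\infty$. For fixed $s$, the probability of $\mathcal C_s$ converges, by the convergence of the pair and of the excursion strings. When $g\to\infty$, the two ends are too far apart to interact by time $s$. Thus $\psi$ has the required limits.

To see that the limits are positive, consider the event that the inner and right groups are empty and the left group is one $A$-kink at distance at least $R$ from $X$. For each $R$, this event has probability bounded below. For large $R$, the estimates above show that this kink avoids $X$ up to time $t$ with probability at least $1/2$.

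Substituting these limits into (14) proves (iv). ∎

In summary, Eq. (1) solves the synchronous sticky model for two arbitrary biases, and Theorem 2 gives the leading decay of the continuous-time model for all positive rates. A common drift leaves the exponents unchanged. A difference in diffusion constants changes the minority exponent, and a difference in drifts changes both decay laws. Away from the surface $r_Al_A=r_Bl_B$, we have shown that the amplitudes in (i), (ii) and (iv) exist and are positive, but have not evaluated them in closed form.
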